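\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Teacher transfers without indifference:\\ the cost of strategy-proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When teachers are indifferent among their acceptable schools, a Lorenz dominant vector of deficits can be reached by a strategy-proof mechanism. We determine how much of this survives without indifference. Suppose a teacher's worst acceptable school gives her at least a fraction $q<1$ of the gain from her best one, and no deficit exceeds $B$. We give a random, ordinal, strategy-proof mechanism that secures a fraction $1/(1+2\xi+2\xi^2)$, with $\xi=\sqrt{(1-q)B}$, of the first-best reduction in every increasing convex loss at once. Up to the constants in this expression, no strategy-proof mechanism does better. In thick markets we find the optimal fraction exactly for all $q$ and $B$. It is $1-e^{-1/B}$ for unrestricted preferences. For maximum matching it is $1-1/\sum_{k\ge0}[k]_q!/k!$, which rises from $1-1/e$ to $1$ as $q$ goes from $0$ to $1$.
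\end{abstract}

\section{Introduction}

Equity, efficiency and incentives are rarely compatible in allocation problems without money. The best known exception arises when each agent is indifferent among all the objects that she finds acceptable. Exact indifference is an idealization, and a designer needs to know what is lost when it fails. This paper answers that question for the redeployment of teachers.

India's Right to Education Act requires that teachers be moved from schools with a surplus to schools with a deficit. \citet{MSSSY} model this problem. They show that some transfer produces a deficit vector that Lorenz dominates all others, and that such a transfer can be selected in a strategy-proof way. The second result assumes that teachers do not care which acceptable school they join. Under the slightest departure from this assumption, a teacher may conceal her willingness to work in a needy school in order to be sent to a more pleasant one. As Section \ref{sec:example} shows, no deterministic strategy-proof mechanism can then guarantee any positive fraction of the first-best gain.

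We measure the departure from indifference by a number $q\in[0,1]$: a teacher's gain from any acceptable school is at least $q$ times her gain from any other. Thus $q=1$ is the domain of \citet{MSSSY}, while $q=0$ imposes no restriction. We ask for the largest $\rho$ such that a strategy-proof random mechanism delivers a fraction $\rho$ of the first-best reduction in loss, simultaneously for all increasing convex loss functions. For $\rho=1$ this is Lorenz dominance.

We have two main results. Theorem \ref{theo:all} shows that the optimal $(1-\rho)/\rho$ is of order $\xi+\xi^2$, where $\xi=\sqrt{(1-q)B}$ and $B$ is the largest deficit. The numbers of teachers and schools play no role. Hence the positive result for indifferent teachers is robust once lotteries are allowed, and the loss vanishes at a square-root rate. Theorem \ref{theo:thick} gives the optimal $\rho$ exactly, for every $q$ and $B$, in the limit where teachers accept or refuse large groups of schools. They may still rank individual schools in any order.

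The mechanism asks only for rankings. Teachers are ordered by lottery and apply to schools as in deferred acceptance. A teacher who is rejected everywhere is \emph{promoted} with probability $q$, and then starts again with a higher priority. Otherwise she stays where she is. Less urgent vacancies admit only high-priority applicants. Concealing a school can earn a teacher a promotion, but the risk of not being promoted cancels the gain. The matching impossibility result applies to all mechanisms, including those that elicit cardinal utilities.

Two strands of work are closest to ours. The first concerns the size of a matching, which is our case $B=1$. With indifference, a maximum matching is compatible with strategy-proofness \citep{BM04,DG10}. With unrestricted preferences, random serial dictatorship guarantees $1-1/e$ of the maximum size \citep{KMRZ}. This constant is optimal among envy-free mechanisms \citep{BM15}, and under weak axioms of robustness to truncation \citep{Noda}. We do not claim either endpoint as new. Theorem \ref{theo:thick} supplies the curve between them and extends it from size to equity.

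The second is the work of \citet{BEF}, who ask whether truthful Lorenz dominant allocation is robust to values in $[1,1+\epsilon]$. Their positive result is for additive valuations with $\epsilon<1/(nm^3)$, where $n$ and $m$ count agents and items. For unit demand they report a barrier of one half of the optimal welfare. We evaluate lotteries in expectation, where no such barrier applies. Theorem \ref{theo:all} with $B=1$ gives a fraction $1-O(\sqrt\epsilon)$ of the optimal welfare in unit-demand markets of any size.

Several of our tools are borrowed. Promoting rejected applicants to enlarge a matching is due to \citet{Kiraly}, and to \citet{Kavitha} in the case of many levels. Withholding part of an allocation in place of a payment appears in \citet{CGG} and \citet{ACGH}. The proof of the exact guarantee follows the randomized primal-dual method of \citet{DJK}. Our hard instances have the nested acceptable sets of \citet{KVV}. The new elements are the promotion lottery, which makes promotions compatible with incentives, and the utility functions which show that it is optimal.

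Section \ref{sec:model} contains the model and the main results. Section \ref{sec:mech} defines the mechanism and proves its guarantees. Section \ref{sec:SP} proves that it is strategy-proof and bounds what any strategy-proof mechanism can do. Sections \ref{sec:ext} and \ref{sec:lit} give extensions and further references. Appendix \ref{app} collects the analytic facts.

\section{The model}\label{sec:model}

There are finite sets $S$ of surplus schools, $D$ of deficit schools and $T$ of teachers. Teacher $i$ works at $O(i)\in S$. School $s\in S$ has $n_s$ teachers in $T$ and a surplus $\alpha_s$. School $d\in D$ has a deficit $\beta_d\le B$. Surpluses and deficits are positive integers. These data are public and constitute a \emph{problem}.

Teacher $i$ has a private von Neumann--Morgenstern utility $u_i:D\to\mathbb R$, and staying at $O(i)$ gives her $0$. School $d$ is \emph{acceptable} to her if $u_i(d)>0$. The domain $\U_q$ consists of the utilities with
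\[
u(d)\ \ge\ q\,u(d')\qquad\text{for all acceptable } d,d'.
\]
Throughout, $0\le q<1$ and $\delta:=1-q$.

A {\bf transfer} $\sigma$ moves some teachers to acceptable schools, so that at most $\alpha_s$ leave each $s$ and at most $\beta_d$ enter each $d$. We write $\beta^\sigma_d$ for the deficit that remains at $d$. A {\bf mechanism} assigns a lottery over transfers to each reported profile. It is {\bf strategy-proof} if a truthful report maximizes each teacher's expected utility, whatever the others report.

\subsection{Objectives of the planner}

For a nondecreasing convex function $\phi$, the reduction in loss achieved by $\sigma$ is
\[
\Delta_\phi(\sigma):=\sum_{d\in D}\big[\phi(\beta_d)-\phi(\beta_d^\sigma)\big].
\]
By the theorem of \citet{HLP}, a transfer is Lorenz dominant exactly when it maximizes every $\Delta_\phi$. We relax this form of the requirement.

\begin{defn}
A random transfer $\sigma$ is {\bf $\rho$-Lorenz dominant} if $\E\,\Delta_\phi(\sigma)\ge\rho\,\Delta_\phi(\sigma')$ for every transfer $\sigma'$ and every nondecreasing convex $\phi$.
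\end{defn}

Think of school $d$ as having $\beta_d$ \emph{vacancies}, with \emph{grades} $\beta_d,\beta_d-1,\dots,1$. If vacancies are filled from the top, the number of filled vacancies of grade at least $g$ is
\[
G_g(\sigma):=\sum_{d\in D}\min\{\beta_d-\beta_d^\sigma,\ (\beta_d-g+1)^+\}.
\]
This is $\Delta_\phi(\sigma)$ for $\phi(y)=(y-g+1)^+$. On $\{0,\dots,B\}$, every nondecreasing convex function is a constant plus a nonnegative combination of these functions. This gives the following.

\begin{obs}\label{obs}
A random transfer $\sigma$ is $\rho$-Lorenz dominant if and only if $\E\,G_g(\sigma)\ge\rho\,G_g(\sigma')$ for all transfers $\sigma'$ and all $g\in\{1,\dots,B\}$.
\end{obs}

Let $\rho^\star(q,B)$ be the supremum of the $\rho$ for which every problem with deficits at most $B$ has a strategy-proof mechanism on $\U_q$ that is $\rho$-Lorenz dominant at every profile.

\begin{theorem}\label{theo:all}
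With $\xi=\sqrt{\delta B}$,
\[
\frac1{1+2(\xi+\xi^2)}\ \le\ \rho^\star(q,B)\ \le\ \frac1{1+(\xi+\xi^2)/5}.
\]
\end{theorem}

\subsection{Thick problems and the exact constant}

A problem is {\bf $C$-thick} if it comes with a partition of $D$ into \emph{zones}, such that in each zone at least $C$ schools have that zone's largest deficit. In a thick problem we consider only those utilities in $\U_q$ whose acceptable sets are unions of zones. A teacher is willing to move to a district or she is not, but she need not be indifferent within it. Define $\rho^\star_C(q,B)$ like $\rho^\star(q,B)$, using $C$-thick problems. Clearly $\rho^\star\le\rho^\star_C$.

To describe the optimal constant, define an operator $K$ and, for $b\ge0$, a function $Z_b$ on $[0,\infty)$ by
\begin{equation}\label{eq:Z}
(K\psi)(p):=\frac1\delta\int_{qp}^p\psi(t)\,dt,\qquad Z_b:=\sum_{k\ge0}K^k\one_{(b,\infty)}.
\end{equation}
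Then $Z_b=0$ on $[0,b]$, and $Z_b=1+KZ_b$ on $(b,\infty)$. By Claim \ref{cl:exist} in the Appendix, there are a unique $z>1$ and unique $0=\lambda_0<\lambda_1<\dots<\lambda_B=1$ such that
\begin{equation}\label{eq:lambda}
Z_{\lambda_{g-1}}(\lambda_g)=z\qquad\text{for } g=1,\dots,B.
\end{equation}
Put $\rho(q,B):=1-1/z$.

\begin{theorem}\label{theo:thick}
For every positive integer $C$,
\[
\rho(q,B)-4(\delta C)^{-1/3}\ \le\ \rho^\star_C(q,B)\ \le\ \rho(q,B).
\]
\end{theorem}

Two cases have closed forms. If $q=0$, then $Z_b(p)=e^{p-b}$ for $p>b$. Also, $K$ sends $p^{k-1}$ to $[k]_q\,p^k/k$, where $[k]_q=1+q+\dots+q^{k-1}$. Writing $[k]_q!=[1]_q\cdots[k]_q$, we obtain
\[
\rho(0,B)=1-e^{-1/B},\qquad\qquad \rho(q,1)=1-\Big(\sum_{k\ge0}\frac{[k]_q!}{k!}\Big)^{-1}.
\]
For $q=0$, $0.5$ and $0.9$, the second expression is about $0.632$, $0.715$ and $0.850$. We do not know whether $\rho^\star(q,B)=\rho(q,B)$, that is, whether thickness can be dropped from the exact result. Remark \ref{rem:rsd} gives a case where it can.

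The lower bounds in the two theorems follow from Propositions \ref{prop:all}, \ref{prop:thick} and \ref{prop:sp}. The upper bounds follow from Proposition \ref{prop:imp} and Claim \ref{cl:order}.

\section{A procedure to approximate the Lorenz dominant transfer}\label{sec:mech}

We begin with an example. We then define the mechanism, reduce it to a threshold for each teacher, and prove the two guarantees.

\subsection{An illustrative example}\label{sec:example}

There is one teacher, and there are schools $d_1,\dots,d_B$ with deficits $1,\dots,B$. Type $k$ accepts $d_1,\dots,d_k$ and strictly prefers lower indices. Such types belong to $\U_q$ when the differences are small. A $\rho$-Lorenz dominant mechanism must send type $k$ to $d_k$ with probability at least $\rho$.

Suppose a deterministic strategy-proof mechanism sends type $k$ to $d_k$. Then it cannot send a type $k'>k$ to $d_{k'}$, since she would report $k$. So for $B\ge2$, deterministic mechanisms have $\rho=0$, and lotteries over deterministic strategy-proof mechanisms have $\rho\le1/B$. This is true however close $q$ is to $1$.

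Now let $B=2$. Send the teacher to $d_2$ if she accepts it. If she accepts only $d_1$, send her there with probability $q$. Concealing $d_2$ does not pay, because $q\,u(d_1)\le u(d_2)$, and the outcome is $q$-Lorenz dominant. In a market, the schools that need to be protected in this way depend on everybody's reports. The mechanism below finds them through a process of bidding.

\subsection{The promotion mechanism}

Each teacher submits a \emph{list}, which is an ordered subset of $D$. A truthful list ranks her acceptable schools by utility, with ties broken arbitrarily. The mechanism has parameters $0=\lambda_0\le\lambda_1\le\dots\le\lambda_B=1$.

\begin{itemize}
\item {\bf Positions.} Each vacancy is a position, and a vacancy of grade $g$ has \emph{reserve} $\lambda_g$. Each surplus school $s$ also has $(n_s-\alpha_s)^+$ positions with reserve $1$, called \emph{home posts}.

\item {\bf Tickets.} Teacher $i$ draws $U_i$ uniformly from $(0,1]$, independently of the others. Her tickets are those of the numbers $U_i,\,U_i/q,\,U_i/q^2,\dots$ that do not exceed $1$. If $q=0$, her only ticket is $U_i$.

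\item {\bf Bids.} A bid $(v,t)$ consists of a position and a ticket. Teacher $i$ goes through her tickets from largest to smallest. With each ticket she bids first for the home posts of $O(i)$, and then for the vacancies of the schools on her list, in the order of the list. Positions within a school are taken in a fixed order. After her last ticket she bids for the home posts once more, with ticket $0$.

\item {\bf Deferred acceptance.} Any teacher who is not held and has bids left makes her next bid. A position rejects every ticket above its reserve. Among the other bids that it has received, it holds the one with the smallest ticket and rejects the rest. Ties are broken by a fixed order of the bidders.
\end{itemize}

When the process stops, a teacher who is held by a vacancy moves to that school. All other teachers stay. We write $\theta_i$ for the ticket with which $i$ is finally held, and set $\theta_i=0$ if she is not held.

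A teacher who leaves $s$ has been rejected by all its home posts, so all of them are held by her colleagues. Hence at most $\alpha_s$ teachers leave $s$, and the outcome is a transfer.

\begin{claim}\label{cl:ladder}
For $p\in(0,1]$, a teacher has a ticket below $p$ with probability $p$, and her largest ticket below $p$ has density $1/\delta$ on $(qp,p)$. Consequently, for $0\le p'\le p$, she has a ticket in $(p',p)$ with probability $\min\{p,(p-p')/\delta\}$.
\end{claim}
\begin{proof}
This is clear for $q=0$. Otherwise, if $q^{k+1}p\le U_i<q^kp$, the largest ticket below $p$ is $U_i/q^k$. This event contributes density $q^k$ on $(qp,p)$, and $\sum_kq^k=1/\delta$.
\end{proof}

The same computation with $p=1$ shows that the first ticket is uniform on $(q,1)$. Independently of it, there are at least $k$ further tickets with probability $q^k$. This is the promotion lottery of the Introduction. A teacher has $1/\delta$ tickets on average, so the expected running time is polynomial in $|T|$, $|D|$, $B$ and $1/\delta$.

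\subsection{The reduced form}

Deferred acceptance can be run with arbitrary \emph{applicants}, each with a finite sequence of distinct bids. This is one-to-one matching with contracts, and the following is standard.

\begin{fact}[\citealp{HM05,HK14}]\label{fact:da}
The outcome does not depend on the order in which applicants move. Moreover, no applicant can, by submitting a different sequence, be held with a bid from her original sequence that precedes her original outcome. (Every bid in her sequence precedes the outcome of not being held.)
\end{fact}

\begin{claim}\label{cl:threshold}
For each set $Y$ of applicants and each position $v$ there is a threshold $p_v(Y)\in[0,1]$ with the following property. Suppose one more applicant joins $Y$, with any sequence, and makes the bid $(v,t)$. Then this bid is finally held if $t<p_v(Y)$, and is rejected if $t>p_v(Y)$. Thresholds weakly fall when $Y$ grows.
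\end{claim}
\begin{proof}
Call a newcomer's bid \emph{winning} if it is finally held when it is her only bid. By Fact \ref{fact:da}, a bid that she obtains with some sequence is winning, and no winning bid precedes her outcome. So she obtains the first winning bid in her sequence, if there is one.

If $(v,t)$ is winning for some newcomer and $t'<t$, then $(v,t')$ is winning for every newcomer, since the same run of the algorithm remains valid. Let $p_v(Y)$ be the supremum of the winning tickets at $v$, or $0$ if there are none. Finally, a bid that is rejected against $Y$ is also rejected against a larger set, because the extra applicants may move last.
\end{proof}

Fix a teacher $i$, and fix the lists and draws of the set $Y$ of all other applicants. Let $P_i$ be the largest $p_v(Y)$ among the positions for which $i$ bids. It does not depend on $U_i$. With probability one, none of her positive tickets equals a threshold. Then
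\begin{equation}\label{eq:reduced}
\begin{array}{l}
\theta_i\text{ is her largest ticket below }P_i\text{, or $0$ if she has none, and}\\
\text{all her bids with tickets above }P_i\text{ are made and rejected.}
\end{array}
\end{equation}

The next claim deals with the surplus constraints.

\begin{claim}\label{cl:surplus}
Let $\tau\ge0$. Among the teachers with $\theta_i>\tau$, the mechanism moves at least as many as any transfer does.
\end{claim}
\begin{proof}
Consider a surplus school $s$. There is nothing to prove if all its teachers with $\theta_i>\tau$ are moved. Otherwise one of them holds a home post $v$ with a ticket above $\tau$. A colleague $j$ who holds no home post has bid $(v,\theta_j)$ and been rejected. So $\theta_j>\tau$, and in particular $j$ holds a vacancy. There are at least $\alpha_s$ such colleagues, and no transfer moves more than $\alpha_s$ teachers from $s$.
\end{proof}

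In the next two subsections we fix a grade $g$ and a transfer $\sigma'$ that moves teachers only to schools on their lists. We represent $G_g(\sigma')$ by a matching $M$ with $G_g(\sigma')$ pairs $(i,v)$. In each pair, $v$ is a vacancy of grade at least $g$ at the school to which $\sigma'$ sends $i$. Let $W$ be the set of teachers who hold vacancies of grade at least $g$ in the outcome $\sigma$ of the mechanism. Since $G_g(\sigma)\ge|W|$, Observation \ref{obs} reduces our task to comparing $\E|W|$ with $|M|$.

\subsection{A guarantee for every problem}

\begin{prop}\label{prop:all}
For each positive integer $m$ there are reserves for which the promotion mechanism is $\rho$-Lorenz dominant with
\[
\rho=\frac{m}{(m+1)\big(1+(Bm-1)\delta\big)}.
\]
For $m=\lceil1/\xi\rceil$, this is at least $1/(1+2\xi+2\xi^2)$.
\end{prop}
\begin{proof}
Let $h=1/(1+(Bm-1)\delta)$, and let $\tau_j=h(1+(j-1)\delta)$ for $j=0,\dots,Bm$. This grid has spacing $\delta h$, with $\tau_0=qh$, $\tau_1=h$ and $\tau_{Bm}=1$. The reserves of the grades $1,2,\dots,B$ are $\tau_m,\tau_{2m},\dots,\tau_{Bm}$. Let $\Gamma=\{\tau_{(g-1)m},\dots,\tau_{gm}\}$, which is contained in $[\lambda_{g-1},\lambda_g]$.

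For $\tau\in\Gamma$, say that $(i,v)\in M$ is \emph{covered} if $\theta_i>\tau$, or if $v$ is held with a ticket at most $\tau$. A moved teacher with $\theta_i>\tau$ belongs to $W$, because lower grades reject her ticket. By Claim \ref{cl:surplus}, the pairs of the first kind number at most $|\{i\in W:\theta_i>\tau\}|$. The pairs of the second kind number at most $|\{i\in W:\theta_i\le\tau\}|$. Hence at most $|W|$ pairs are covered.

Fix $(i,v)\in M$ and the draws of the other teachers, and write $P=P_i$. The pair is covered whenever $i$ has a ticket $t$ strictly between $\tau$ and $P$. Indeed, if $\tau<t<P$, then $\theta_i>\tau$ by (\ref{eq:reduced}). If $P<t<\tau$, the bid $(v,t)$ is rejected although it is below the reserve, so $v$ is held with a ticket at most $t$. By Claim \ref{cl:ladder}, the pair is covered with probability at least
\[
e(\tau):=\min\big\{\max(\tau,P),\ |\tau-P|/\delta\big\}.
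\]

We have $e(\tau)\ge\min\{h,|\tau-P|/\delta\}$ unless $P<\tau=\tau_0$. This is immediate if $\max(\tau,P)\ge h$. In the remaining case $\tau=\tau_0\le P<h$, and it follows from $(P-qh)/\delta\le P$.

If $P$ lies between two consecutive points of $\Gamma$, these two contribute at least $h$ in total to $\sum_{\tau\in\Gamma}e(\tau)$, and each of the other $m-1$ points contributes at least $h$. Otherwise, each of the $m$ points other than the one nearest to $P$ contributes at least $h$. So the sum is at least $mh$. Summing over $M$ gives $(m+1)\E|W|\ge mh|M|$.

Finally, for $m=\lceil1/\xi\rceil$ we have $1/\rho\le(1+1/m)(1+m\xi^2)\le1+2\xi+2\xi^2$.
\end{proof}

\subsection{The optimal guarantee for thick problems}

The \emph{price} $\pi_v$ of a vacancy is the ticket that it finally holds, or its reserve if it is empty. A rejected bid $(v,t)$ has $t\ge\pi_v$. We would like to identify prices with thresholds, but they can differ: a newcomer may start a chain of promotions that returns to displace her. We make the difference small on average by adding a random number of fictitious applicants.

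Fix positive integers $r$ and $k$. A \emph{bundle} for zone $X$ consists of $k$ \emph{placeholders} with tickets $1/k,2/k,\dots,1$. Each placeholder bids for all the vacancies of $X$, in a fixed order, with its single ticket. Each zone $X$ receives $R_X$ bundles, where the $R_X$ are independent and uniform on $\{0,\dots,r-1\}$. A vacancy held by a placeholder receives no teacher.

\begin{prop}\label{prop:thick}
In a $C$-thick problem, the promotion mechanism with the reserves (\ref{eq:lambda}) and suitable $r$ and $k$ is $\big(\rho(q,B)-4(\delta C)^{-1/3}\big)$-Lorenz dominant.
\end{prop}
\begin{proof}
Let $y=(\delta C)^{1/3}$. We may assume $y>4$. Take $r=\lceil y\rceil$ and $k=\lceil y/\delta\rceil$. A zone then has at most $(r-1)k\le2y^2/\delta=2C/y$ placeholders.

Define $\gamma:=\min\{1,Z_{\lambda_{g-1}}/z\}$. It is nondecreasing, vanishes on $[0,\lambda_{g-1}]$, and equals $1$ exactly on $[\lambda_g,\infty)$. The function $K\gamma$ is nondecreasing with slope at most $1/\delta$, and
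\begin{equation}\label{eq:gamma}
K\gamma\ \ge\ \gamma-1/z.
\end{equation}
On $[0,\lambda_g]$ this follows from (\ref{eq:Z}). Beyond $\lambda_g$ it follows because $K\gamma$ is nondecreasing.

\medskip\noindent{\sc Step 1: Counting.}
Claim \ref{cl:surplus} holds for all $\tau\ge0$, and $\gamma(\theta_i)=0$ for moved teachers outside $W$. Therefore
\[
\sum_{(i,v)\in M}\gamma(\theta_i)\le\sum_{i\in W}\gamma(\theta_i).
\]
Let $c_X$ be the largest price in zone $X$, and let $N_X$ be the number of its vacancies of grade at least $g$. By thickness, $N_X=0$ or $N_X\ge C$. If $\gamma(c_X)<1$, then $c_X<\lambda_g$, so all these vacancies are held. At least $(1-2/y)N_X$ of them are held by teachers, and these teachers have $\theta_i\le c_X$. Writing $X(v)$ for the zone of $v$, we get
\[
(1-2/y)\sum_{(i,v)\in M}\big[1-\gamma(c_{X(v)})\big]\le\sum_{i\in W}\big[1-\gamma(\theta_i)\big].
\]
Adding the two inequalities yields
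\begin{equation}\label{eq:count}
|W|\ \ge\ (1-2/y)\sum_{(i,v)\in M}\big[\gamma(\theta_i)+1-\gamma(c_{X(v)})\big].
\end{equation}

\noindent{\sc Step 2: One pair.}
Fix $(i,v)\in M$ and let $X=X(v)$. Fix all the draws except $U_i$ and $R_X$. For $R=0,\dots,r$, let $Y_R$ be the set of applicants other than $i$ when $X$ has $R$ bundles. Let $p(R)$ be the largest threshold $p_{v'}(Y_R)$ among the vacancies $v'$ of $X$. Let $c(R)$ be the value of $c_X$ when the applicants are $Y_R$ and $i$. For every $U_i$ and every $R<r$,
\begin{equation}\label{eq:bundle}
c(R+1)\le p(R)+1/k.
\end{equation}
This is trivial if $p(R)=1$. Otherwise, the additional bundle contains a placeholder with a ticket $t\in(p(R),p(R)+1/k]$. Its competitors include $Y_R$, so by Claim \ref{cl:threshold} every vacancy of $X$ rejects it. Hence $c(R+1)\le t$.

Teacher $i$ lists the whole of $X$, so $P_i\ge p(R)$ when $R_X=R$. We use in turn (\ref{eq:reduced}) with Claim \ref{cl:ladder}, then (\ref{eq:bundle}), and then (\ref{eq:gamma}). With expectations taken over $U_i$,
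\[
\E\,\gamma(\theta_i)=K\gamma(P_i)\ \ge\ \E\,K\gamma(c(R+1))-\frac1{k\delta}\ \ge\ \E\,\gamma(c(R+1))-\frac1z-\frac1{k\delta}.
\]
The average of $\gamma(c(R+1))-\gamma(c(R))$ over $R=0,\dots,r-1$ telescopes, and is at least $-1/r$. So each summand in (\ref{eq:count}) has expectation at least
\[
1-\frac1z-\frac1{k\delta}-\frac1r\ \ge\ \rho(q,B)-\frac2y.
\]
Thus $\E|W|\ge(\rho(q,B)-4/y)|M|$.
\end{proof}

\begin{remark}\label{rem:rsd}\rm
Suppose that $q=0$ and that $\alpha_s\ge n_s$ for all $s$. Without placeholders, the mechanism is a serial dictatorship in the order of the tickets, in which vacancies of grade $g$ close at time $g/B$. A newcomer does not affect those who choose before her. So $p_v(Y)$ is at least the price of $v$ without $i$, which is at least its price with $i$. Step 1, applied to single vacancies, gives $|W|\ge\sum_M[\gamma(\theta_i)+1-\gamma(\pi_v)]$. By (\ref{eq:gamma}), each summand has expectation at least $1-1/z$. The guarantee $1-e^{-1/B}$ therefore holds in every such problem, thick or not. It is optimal for this class, which contains the problems used in Proposition \ref{prop:imp}.
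\end{remark}

\section{Strategy-proofness}\label{sec:SP}

\subsection{Incentives in the promotion mechanism}

We prove a statement about arbitrary utilities, which we use again in Section \ref{sec:ext}. Call an acceptable school $d$ \emph{good} if $u(d)\ge q\max_{d'}u(d')$. Call a list \emph{sincere} if it contains all good schools, contains only acceptable schools, and is ordered by utility. On $\U_q$, the sincere lists are exactly the truthful ones.

\begin{prop}\label{prop:sp}
Consider the promotion mechanism with any reserves, with or without placeholders. Let $L$ be any list. Let $L'$ be a sincere list made up of the good schools and the acceptable schools of $L$. Then $L'$ yields at least the expected utility of $L$, whatever the others report. In particular, the mechanism is strategy-proof on $\U_q$.
\end{prop}
\begin{proof}
Fix the lists and draws of the others, and fix the teacher's first ticket $t$. In round $j=0,1,\dots$ she uses the ticket $tq^j$, which she possesses with probability $q^j$. (If $q=0$, only round $0$ exists.) Say that a school, including her own, is \emph{open} in round $j$ if one of its positions has a threshold above $tq^j$. This does not depend on her list.

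By Claim \ref{cl:threshold}, for almost every $t$ her outcome is decided in the first round $j$ in which her own school or a listed school is open. Her expected utility is $0$ if there is no such round, or if her own school is open in it. Otherwise it is $q^ju(d)$, where $d$ is the first open school on her list.

The list $L'$ never yields a negative utility. So suppose that $L$ yields $q^ju(d)>0$. Then $d\in L'$, and her own school is closed in all rounds up to $j$. Hence $L'$ yields $q^{j'}u(d')$ for some $j'\le j$ and some $d'\in L'$. If $j'=j$, then $u(d')\ge u(d)$. If $j'<j$, then $d'\notin L$, so $d'$ is good, and
\[
q^{j'}u(d')\ \ge\ q^{j'+1}u(d)\ \ge\ q^ju(d).
\]
\end{proof}

\subsection{No strategy-proof mechanism does better}

\begin{prop}\label{prop:imp}
For every $C$, we have $\rho^\star_C(q,B)\le\rho(q,B)$.
\end{prop}

We construct one block of types and zones for each grade. Within a block, type $k$ accepts zones $1,\dots,k$. She also accepts all schools of lower blocks, which we treat as a single zone $0$. The next claim says that to beat $\rho(q,B)$ in block $g$, a mechanism must reward flexibility with more probability than the interval $[\lambda_{g-1},\lambda_g]$ provides. For a nonnegative vector $x$, we write $|x|$ for the sum of its entries.

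\begin{claim}\label{cl:block}
Fix $g$ and $\epsilon>0$, and take the reserves from (\ref{eq:lambda}). There are an integer $n$, a probability vector $(\mu_1,\dots,\mu_n)$, and positive numbers $u_k(l)$ for $1\le k\le n$ and $0\le l\le k$, with $\min_lu_k(l)\ge q\max_lu_k(l)$, that have the following property. Let $x_0,\dots,x_n$ be nonnegative vectors, with $x_k$ supported on $\{0,\dots,k\}$ and $|x_k|\le1$. If
\[
u_k\cdot x_k\ge u_k\cdot x_{k-1}\quad(k=1,\dots,n),\qquad|x_0|\ge\lambda_{g-1},\qquad|x_n|\le\lambda_g,
\]
then the inflows $y_l:=\sum_{k=1}^n\mu_kx_k(l)$ satisfy
\[
\sum_{l=1}^n\min\{\mu_l,y_l\}\le\rho(q,B)+\epsilon.
\]
\end{claim}
\begin{proof}
Write $b=\lambda_{g-1}$, $a=\lambda_g$ and $Z=Z_b$, so that $Z(a)=z$. Let $F$ be the measure on $(b,a]$ that consists of a unit atom at $a$ and a bounded density $f\ge0$ satisfying
\begin{equation}\label{eq:F}
\delta f(p)=F\big(\{t:\ qt\le p\le t\}\big).
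\end{equation}
This is a Volterra equation for $f$. Successive substitution, starting from $f=0$, gives an increasing sequence bounded by $\delta^{-1}e^{(a-p)/\delta}$, whose limit is a solution. For $p\in(b,a]$ and $s\in[0,a]$, define
\begin{equation}\label{eq:w}
w(p,s):=\kappa-\int_{[p,a]}\max\{Z(s),Z(qt)\}\,dF(t),\qquad\kappa:=\frac{Z(a)-qZ(qa)}\delta>0.
\end{equation}
This function is nondecreasing in $p$ and nonincreasing in $s$. It is constant for $s\le\max\{b,qp\}$, and we call this value $m(p)$. Claim \ref{cl:identities} in the Appendix shows that $m\ge0$ and that
\begin{align}
w(p,p)&=q\,m(p),\label{eq:id1}\\
\kappa a-b\,m(b+)&=\int(Z-1)\,dF.\label{eq:id2}
\end{align}

Let $p_k=b+k(a-b)/n$ for $k=0,\dots,n$. Put $\mu_k=F([p_k,p_{k+1}))$ for $1\le k<n$, and $\mu_n=1$. We normalize $\mu$ at the end. For $0\le l\le k$, put
\[
w_k(l)=w(p_k,p_l),\qquad u_k(l)=w_k(l)+1/n^2.
\]
By (\ref{eq:id1}), $w_k(l)$ lies in $[q\,m(p_k),m(p_k)]$. So the $u_k$ are positive and satisfy the ratio condition.

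Set $w_{n+1}\equiv\kappa$. From (\ref{eq:w}), $w_{k+1}(l)-w_k(l)\ge\mu_kZ(p_l)$ for $1\le k\le n$ and $l\le k$. The incentive inequalities give $w_k\cdot(x_{k-1}-x_k)\le1/n^2$. Therefore
\begin{align*}
\sum_{l=1}^nZ(p_l)\,y_l
&\le\sum_{k=1}^n(w_{k+1}-w_k)\cdot x_k\\
&=\kappa|x_n|-m(p_1)|x_0|+\sum_{k=1}^nw_k\cdot(x_{k-1}-x_k)\\
&\le\kappa a-b\,m(b+)+\frac1n\ =\ \int(Z-1)\,dF+\frac1n,
\end{align*}
where the last equality is (\ref{eq:id2}).

Since $0\le Z(p_l)\le z$, we have $z\min\{\mu_l,y_l\}\le(z-Z(p_l))\mu_l+Z(p_l)y_l$. The total mass of $F$ is at least $|\mu|$. Hence
\[
z\sum_{l=1}^n\min\{\mu_l,y_l\}\ \le\ (z-1)|\mu|+\Big(\int Z\,dF-\sum_{l=1}^nZ(p_l)\mu_l\Big)+\frac1n.
\]
The last two terms tend to $0$ as $n$ grows, and they do not depend on the $x_k$. Choose $n$ large and divide by $z|\mu|$, noting that $|\mu|\ge1$.
\end{proof}

\noindent{\sc Proof of Proposition \ref{prop:imp}:}
Fix $\epsilon\in(0,1/2)$. For each $g$, take $n_g$, $\mu^g$ and $u^g$ from Claim \ref{cl:block}. Let $(\omega_1,\dots,\omega_B)$ be the probability vector proportional to $(\epsilon,\epsilon^2,\dots,\epsilon^B)$. Then $\sum_{g'>g}\omega_{g'}\le2\epsilon\,\omega_g$.

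There are $N$ teachers in one school with surplus $N$. For each $g$ and each $l\in\{1,\dots,n_g\}$, zone $(g,l)$ has $\lceil N\omega_g\mu^g_l\rceil+C$ schools, each with deficit $g$. This problem is $C$-thick. A teacher of type $(g,k)$ has utility $u^g_k(l)$ for the schools of zone $(g,l)$ when $l\le k$. She has utility $u^g_k(0)$ for all schools with deficit below $g$, and $-1$ for all other schools. These types lie in $\U_q$, and their acceptable sets are unions of zones. Draw the types independently, choosing $(g,k)$ with probability $\omega_g\mu^g_k$.

Consider a strategy-proof mechanism that is $\rho'$-Lorenz dominant. Let a uniformly chosen teacher report $(g,k)$, while the others report their random types. Let $x^g_k(l)$ be the probability that she goes to zone $(g,l)$. Let $x^g_k(0)$ be the probability that she goes to a school with deficit below $g$. Put $\Pi_g=|x^g_{n_g}|$ and $\Pi_0=0$, and let $x^g_0$ place mass $\Pi_{g-1}$ on $0$.

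Strategy-proofness gives $u^g_k\cdot x^g_k\ge u^g_k\cdot x^g_{k-1}$ for every $k$. For $k=1$ and $g>1$, this says that type $(g,1)$ does not gain by reporting $(g-1,n_{g-1})$. For $k=g=1$ it is trivial.

Since $\Pi_B\le1=\lambda_B$, there is a least $g\ge1$ with $\Pi_g\le\lambda_g$. For this $g$ we also have $\Pi_{g-1}\ge\lambda_{g-1}$, so Claim \ref{cl:block} applies. Teachers of blocks below $g$ contribute nothing to $G_g$. Teachers of blocks above $g$ contribute at most one each. In zone $(g,l)$, teachers of block $g$ contribute at most the smaller of their inflow and the number of schools. Taking expectations over types and outcomes, and using the concavity of the minimum,
\[
\E\,G_g\ \le\ N\omega_g\big(\rho(q,B)+3\epsilon\big)+n_g(C+1).
\]
On the other hand, send the teachers of each type $(g,k)$ to distinct schools of zone $(g,k)$, as far as these last. This transfer has an expected $G_g$ of at least $N\omega_g-O(\sqrt N)$. The index $g$ may depend on $N$, but it takes finitely many values. Letting $N\to\infty$ gives $\rho'\le\rho(q,B)+3\epsilon$, and $\epsilon$ was arbitrary.\hfill$\blacksquare$

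\begin{remark}\rm
The proof uses only interim incentive constraints under independent types. The bound $\rho(q,B)$ therefore holds even for Bayesian incentive compatible mechanisms that know the distribution of types.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Teachers outside the domain}

A teacher may find some school only barely acceptable, so that her utility is not in $\U_q$. The mechanism with parameter $q$ can still be used. By Proposition \ref{prop:sp}, for every list there is a sincere list that does at least as well against all reports of the others. The only strategic question is which of the acceptable schools that are not good should be included.

The proof of Proposition \ref{prop:all} compares the outcome with any transfer that uses listed schools. Hence, for \emph{arbitrary} utilities and every profile of sincere lists,
\[
\E\,\Delta_\phi(\sigma)\ \ge\ \frac{\Delta_\phi(\sigma')}{1+2\xi+2\xi^2}
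\]
for every nondecreasing convex $\phi$, and every transfer $\sigma'$ that gives each moved teacher at least a fraction $q$ of her largest possible gain.

\subsection{Other measures of need}

Our proofs of the guarantees use only the fact that each vacancy has a public grade in $\{1,\dots,B\}$. Grades could, for example, be bands of the pupil-teacher ratio. Then $B$ is the number of bands, and deficits may be of any size. Thickness means that every zone has at least $C$ vacancies of its highest grade.

A planner who cares only about the aggregate deficit needs a single grade. Each school with deficit at least $C$ is then a thick zone by itself, and no assumption on acceptable sets is needed. The proof of Proposition \ref{prop:imp} applies after merging each zone into one school. So, as the smallest deficit grows, the best strategy-proof guarantee for the number of transferred teachers tends to $\rho(q,1)$.

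\subsection{Realized outcomes}

Consider the mechanism without placeholders, and let teacher $i$ move last. A position that is held never becomes empty, and her entry fills at most one more position. So a change in $U_i$ changes $|W|$ by at most one. The bounded differences inequality \citep{McD} gives
\[
\Pr\big[G_g(\sigma)\le\rho\,G_g(\sigma')-t\big]\ \le\ e^{-2t^2/|T|}\qquad(t>0),
\]
with $\rho$ as in Proposition \ref{prop:all}. In a large problem, the guarantee holds for the realized transfer with high probability, up to an additive error of order $\sqrt{|T|}$.

\section{Other related literature}\label{sec:lit}

The existence of Lorenz dominant allocations goes back to \citet{DR89}, and the corresponding algorithm for network flows to \citet{Meg74}. Integral versions for polymatroids appear in \citet{Tamir} and \citet{FM22}. These papers take the feasible set as given. Here it depends on private information.

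\citet{CTT22} study the reassignment of teachers with strict preferences, holding the number of teachers at each school fixed. \citet{KK15} and \citet{FT17} design strategy-proof mechanisms under distributional constraints that are specified in advance. Our benchmark is instead the most equal distribution that the true preferences permit.

Some recent papers study screening without money when the distribution of types is known. \citet{Tok} maximizes cardinal welfare. \citet{HKT} compare screening with a common lottery in vertical assignment with outside options. Our mechanism uses no prior, and its guarantee holds at every profile.

\appendix
\section{Properties of the optimal constant}\label{app}

\begin{claim}\label{cl:exist}
The function $Z_b$ is finite. On $(b,\infty)$ it is locally Lipschitz and increases strictly from $1$ to $\infty$. The system (\ref{eq:lambda}), with $\lambda_0=0$ and $\lambda_B=1$, has a unique solution with $z>1$.
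\end{claim}
\begin{proof}
By induction, $0\le K^k\one_{(b,\infty)}(p)\le(p/\delta)^k/k!$. So the series converges uniformly on bounded sets. Its terms with $k\ge1$ are jointly continuous in $(b,p)$ and nonincreasing in $b$. Since $K\psi(p)=(p/\delta)\int_q^1\psi(pt)\,dt$, all terms are nondecreasing in $p$. For $p>b$, the term with $k=1$ is $\min\{p,(p-b)/\delta\}$, which is strictly increasing and at least $p-b$. The Lipschitz property and $Z_b(b+)=1$ follow from $Z_b=1+KZ_b$.

For $z>1$, let $\Lambda(b,z)$ be the solution $p$ of $Z_b(p)=z$. It is continuous, nondecreasing in $b$, and strictly increasing and unbounded in $z$. It lies in $(b,b+z-1]$. Iterating $B$ times from $b=0$ gives a function of $z$ that increases continuously and strictly from $0$ to $\infty$. It takes the value $1$ exactly once.
\end{proof}

\begin{claim}\label{cl:identities}
In the notation of Claim \ref{cl:block}, we have $m\ge0$, and (\ref{eq:id1}) and (\ref{eq:id2}) hold.
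\end{claim}
\begin{proof}
The functions of $p$ that we differentiate are Lipschitz on $(b,a]$, and equations between derivatives hold almost everywhere. From (\ref{eq:Z}) and (\ref{eq:w}),
\[
\delta Z'(p)=Z(p)-qZ(qp),\qquad m'(p)=Z(qp)f(p).
\]
Let
\[
H(p):=m(p)-w(p,p)=\int_{[p,a]}\big(Z(p)-Z(qt)\big)^+\,dF(t)\ \ge0.
\]
The choice of $\kappa$ gives $H(a)=Z(a)-Z(qa)=\delta\,m(a)$. By (\ref{eq:F}),
\begin{align*}
H'(p)&=Z'(p)\,F\big(\{t:qt\le p\le t\}\big)-\big(Z(p)-Z(qp)\big)f(p)\\
&=f(p)\big[\delta Z'(p)-Z(p)+Z(qp)\big]\ =\ \delta Z(qp)f(p)\ =\ \delta\,m'(p).
\end{align*}
So $H=\delta m$. This proves $m\ge0$ and (\ref{eq:id1}).

Next let $V(p):=\delta^{-1}\int_{qp}^pw(p,s)\,ds$. Since $w(p,s)=m(p)$ for $s\le b$, we have $V(b+)=b\,m(b+)$. Since $w(a,s)=\kappa-Z(s)$ for $s\ge qa$, we have $V(a)=\kappa a-(Z(a)-1)$. Moreover,
\[
V'(p)=\frac{w(p,p)-q\,m(p)}\delta+\frac{f(p)}\delta\int_{qp}^pZ(s)\,ds=f(p)\big(Z(p)-1\big),
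\]
by (\ref{eq:id1}). Integrating from $b$ to $a$, and adding the contribution $Z(a)-1$ of the atom, gives (\ref{eq:id2}).
\end{proof}

\begin{claim}\label{cl:order}
$\rho(q,B)\le1/\big(1+(\xi+\xi^2)/5\big)$.
\end{claim}
\begin{proof}
If $\psi\ge0$ satisfies $\psi\ge\one_{(b,\infty)}+K\psi$ on $[0,1]$, then $Z_b\le\psi$ there, by induction on the partial sums in (\ref{eq:Z}). We use this twice.

First, for $p>b$ write $v=(p-b)/\delta$, and take $\psi(p)=1+2v$, with $\psi=0$ on $[0,b]$. If $v\le p$, then $K\psi(p)=v+v^2\le2v$. If $v>p$, then $K\psi(p)=p(1-p)+2pv\le2v$. Hence
\begin{equation}\label{eq:lin}
Z_b(p)\le1+2(p-b)/\delta\qquad(b<p\le1).
\end{equation}
Let $y=z-1$. By (\ref{eq:lambda}) and (\ref{eq:lin}), $\lambda_g-\lambda_{g-1}\ge\delta y/2$ for each $g$. Summing over $g$ gives $\xi^2\le2/y$.

Second, we show that $\xi^2\le8/y^2$. For $y\le2$ this follows from the previous bound. For $y>2$, take $b=1-2/y$ and $\psi=y/2+Z_b$. Then $K\psi(p)=py/2+KZ_b(p)$, and $1+by/2=y/2$. So $\psi\ge1+K\psi$ on $[0,1]$, and therefore $Z_0\le\psi$ there. At $\lambda_1$ this gives $Z_b(\lambda_1)\ge1+y/2$. Thus $\lambda_1-b\ge\delta y/4$ by (\ref{eq:lin}). Adding the other $B-1$ increments, we obtain $2/y=1-b\ge B\delta y/4$, as required.

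Together, the two bounds give $\xi+\xi^2\le(\sqrt8+2)/y\le5/y$. Since $\rho(q,B)=1/(1+1/y)$, the claim follows.
\end{proof}

\end{document}
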